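\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hull}[1]{\langle #1\rangle}

\begin{document}

\title{Filtrations of Optimal Size for Simplicial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A standard way to compute the persistence of a sequence of simplicial maps, or tower, is to simulate it by a filtration. We determine the cost of this simulation in every fixed dimension.

Our main result is that a tower into which $n$ simplices are inserted is homotopy equivalent, compatibly with all its maps, to a simplicial filtration with $O(n\,\alpha(n))$ simplices. Here $\alpha$ is the inverse Ackermann function. The filtration can be computed in $O(n\log^2 n)$ time. The best earlier size bound, due to Kerber and Schreiber, is $O(n\log n)$.

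We also show that the factor $\alpha(n)$ cannot be removed. There are towers of graphs for which every filtration with the same sequence of fundamental groups has $\Omega(n\,\alpha(n))$ triangles.
\end{abstract}

\section{Introduction}

Sparse approximations in topological data analysis often merge vertices as the scale grows~\cite{CKR17,DFW14}. The result is a \emph{tower}: a sequence of complexes joined by simplicial maps. Most persistence algorithms, however, expect a filtration. A mapping telescope turns any tower into a filtration, but it stores a copy of the whole complex at every step. In this paper we ask how many simplices are really needed.

Dey, Fan, and Wang~\cite{DFW14} began the algorithmic study of towers. They showed that a vertex collapse can be simulated by inserting a cone over a vertex star. Their main result is an algorithm over $\mathbb{Z}_2$, based on annotations, that saves many of these insertions for monotone sequences. Kerber and Schreiber~\cite{KS19} then obtained a worst-case guarantee by coning only the active part of the smaller star. For a tower of dimension $\Delta$ with $n$ inserted simplices, $n_0$ of them vertices, their filtration has size $O(\Delta\, n\log n_0)$, and each of its complexes collapses onto the corresponding complex of the tower. They showed that their construction can have size $\Omega(n\log n_0)$, and raised the question of smaller conversions~\cite[Section 3.5]{KS19}. Later algebraic methods~\cite{DR25,DRS24} compute the persistent homology of towers through presentations, without producing a filtration.

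Our main result, detailed in Sections~\ref{sec:regions}--\ref{sec:just}, replaces the logarithm by the inverse Ackermann function in every fixed dimension. The filtration comes with simplicial homotopy equivalences to the tower that commute with all maps. It therefore preserves persistent homology with arbitrary coefficients, as well as cup products and fundamental groups. In Section~\ref{sec:lower} we prove a matching lower bound, which already holds for towers of graphs. The optimal size is thus $\Theta(n\,\alpha(n))$.

The simplices of a tower merge like the sets in a union--find problem; the forest recording these merges also underlies the analysis in~\cite{KS19}. Our hierarchy of ranks follows Tarjan's analysis of union--find~\cite{Ta75} and the shortcutting of trees in~\cite{AS87,Ch87}. Short paths have also been used to keep resolutions of bifiltered chain complexes sparse~\cite{BDKRS25}. The difficulty here is that a shortcut for a simplex induces shortcuts for all its faces. Shortcuts coming from different cofaces must be reconciled by cells of higher dimension, which have faces of their own. We arrange that these reconciliations cost a constant factor per dimension, so that $\alpha(n)$ is paid only once.

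The lower bound adapts the information transfer method of P\u{a}tra\c{s}cu and Demaine~\cite{PD06}, with nested epochs as in the union--find lower bounds of~\cite{FS89,Ta79}. The new ingredient is to measure the transfer by homology with local coefficients, using a different coefficient system for each epoch.

\section{Preliminaries and towers}

\subsection{Towers and their models}

All complexes are finite, and simplices are nonempty sets of vertices.

\begin{definition}
A \emph{tower} is a sequence of simplicial maps $f_t:K_t\to K_{t+1}$, $0\le t<m$, with $K_0=\emptyset$. Its \emph{size} is the total number of simplices in the sets $K_{t+1}\setminus f_t(K_t)$, and its \emph{dimension} is $\max_t\dim K_t$. We write $f_{s,t}:K_s\to K_t$ for the composite maps.
\end{definition}

Every simplicial map factors into \emph{elementary} ones, which insert one simplex or identify two vertices~\cite{DFW14}.

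\begin{definition}
A \emph{model} of a tower is a filtration $L_0\subseteq\dots\subseteq L_m$ of simplicial complexes, with homotopy equivalences $g_t:L_t\to K_t$ such that $g_{t+1}|_{L_t}$ is homotopic to $f_t\circ g_t$. It is \emph{strict} if the $g_t$ are simplicial and $g_{t+1}|_{L_t}=f_t\circ g_t$. Its \emph{size} is the number of simplices of $L_m$.
\end{definition}

Let $A_0(x)=x+1$ and $A_{j+1}(x)=A_j^{(x+1)}(x)$, where the superscript denotes iteration. Put $\alpha(n)=\min\{j\ge1: A_j(1)\ge n\}$.

\begin{theorem}\label{thm:upper}
Fix $\Delta\ge1$. Every tower of size $n$ and dimension at most $\Delta$ has a strict model of size $O(n\,\alpha(n))$ and dimension at most $\Delta+1$. If the tower is given as a list of elementary maps, the model can be computed in $O(n\log^2n)$ time.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $n$ there is a tower of size at most $n$, with $K_1,\dots,K_m$ connected graphs, all of whose models have at least $n(\alpha(n)-4)/384$ triangles. The same bound holds for every filtration $L_1\subseteq\dots\subseteq L_m$ of connected complexes whose sequence of fundamental groups and homomorphisms is isomorphic to that of the tower.
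\end{theorem}

In Sections~\ref{sec:regions}--\ref{sec:just} we fix a tower as in Theorem~\ref{thm:upper}. Implied constants depend only on $\Delta$. We set
\[
\alpha=\alpha(n),\qquad \lambda=\lceil 2(\Delta+2)\log_2(2\alpha)\rceil,\qquad E=2^{\Delta+1}(\lambda+\alpha)=O(\alpha).
\]

\subsection{Posets and collapses}

We use \emph{collapse} in Whitehead's sense: repeatedly delete a simplex $S$ that has exactly one proper coface, together with that coface. We write $W[R]$ for the subcomplex of $W$ induced by a set $R$.

The topology of a finite poset is that of its order complex, whose simplices are its chains. We need three standard facts~\cite{Bj95,Qu78}.
\begin{enumerate}
\item[(Q1)] Order-preserving maps $\varphi,\psi$ with $\varphi\le\psi$ pointwise are homotopic.
\item[(Q2)] An order-preserving map $\pi:P\to P'$ is a homotopy equivalence if $\pi^{-1}(P'_{\ge y})$ is contractible for all $y\in P'$.
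\item[(Q3)] If $P_{<x}$ or $P_{>x}$ is contractible, then $P\setminus\{x\}\hookrightarrow P$ is a homotopy equivalence.
\end{enumerate}

\section{Regions}\label{sec:regions}

We divide the history of each simplex into regions, which merge as time passes. Shortcuts will be placed only inside regions.

\subsection{The history forest}

A \emph{node} is a pair $(\sigma,t)$ with $\sigma\in K_t$. It has \emph{time} $t$ and \emph{dimension} $\dim\sigma$. For $t<m$, an \emph{arc} $e$ joins $(\sigma,t)$ to the node $(f_t\sigma,t+1)$ above it. We regard $e$ as a set of two nodes and give it the time $t(e)=t+1$. The arc is \emph{regular} if its ends have equal dimension, and \emph{vanishing} otherwise.

The nodes and regular arcs form a rooted forest $F$. A simplex in the image of $f_t$ is the image of a simplex of the same dimension. Hence $F$ has exactly $n$ leaves, at most $n$ roots, and at most $n$ branching nodes.

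Let $\T$ be a tree of $F$ with root $(\rho,t)$. The simplex of each node $x\in\T$ maps bijectively onto $\rho$. A nonempty set $\theta\subseteq\rho$ therefore selects a \emph{face} $x|\theta$, which is a node with the same time as $x$. Given $\T$, the node $x|\theta$ determines $\theta$. The map $x\mapsto x|\theta$ sends upward paths of $\T$ to upward paths of $F$. If $t<m$, a vanishing arc leads from the root to a node $x'$, and we also put $x'|\theta=(f_t\theta,t+1)$. Faces of sets of nodes are taken elementwise. A face of an arc is an arc, and a face of a face is a face.

\begin{definition}
The \emph{events} are the leaves, branching nodes and roots of $F$, the upper ends of vanishing arcs, and all faces of these nodes. A \emph{segment} is an upward path of $F$ between consecutive events. Let $F_T$ be the subforest induced by the nodes lying at or below an event of time at most $T$.
\end{definition}

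There are $O(n)$ events and segments. The forest $F_T$ is closed under faces, and $F_m=F$. Since branching nodes are events, $F_T$ has two kinds of components:
\begin{itemize}
\item for each $\tau\in K_T$, one component $C(\tau)$, formed by the nodes of $F_T$ at or below $(\tau,T)$;
\item the \emph{finished} trees, that is, the trees of $F$ whose root has time less than $T$.
\end{itemize}

Give each leaf \emph{rank} $0$. The rank of any other node is the largest rank of a child, plus one if at least two children attain it. A \emph{branch} is a maximal path of constant rank. A node of rank $a$ has at least $2^a$ leaves at or below it. So ranks are at most $\log_2n$, and there are at most $n2^{-a}$ branches of rank $a$. A \emph{step} is a regular arc whose ends have different ranks. Its upper end is an event. The step leaving the top of a branch, if there is one, is the \emph{exit} of the branch.

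\subsection{Cuts}

We schedule the merging of regions with an ordered tree $\Gamma$ of depth $\lambda+\alpha$, whose vertices are labeled $0,1,2,\dots$ in preorder. A vertex $u<\lambda$ has one child. Any other vertex $u$ of depth less than $\lambda+\alpha$ has $u+1$ children.

Let $\phi_j(u)$ be the first label after a subtree of height $j$ with root $u\ge\lambda$. Then $\phi_0(u)=u+1$ and $\phi_{j+1}(u)=\phi_j^{(u+1)}(u+1)$, so $\phi_j\ge A_j$. Thus $\Gamma$ has at least $n$ vertices, and every rank is a label. In $\Gamma$ we count each vertex as its own ancestor. The descendants of $s$ then form an interval of integers starting at $s$.

\begin{definition}
Let $e$ be a regular arc whose ends have ranks $a\le b$, and let $T\ge t(e)$. Follow $F$ upward from $e$ to the last node of time at most $T$, and let $r_T$ be its rank. The arc $e$ is \emph{open at $T$} if the interval $(a,b]$ contains an ancestor of $r_T$ in $\Gamma$. It is \emph{live at $T$} if one of its faces, possibly $e$ itself, is open at $T$.
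\end{definition}

Only steps can be open.

\begin{proposition}\label{prop:open}
\begin{enumerate}
\item[(a)] Let $t(e)\le T\le T'$. If $e$ is open at $T'$, it is open at $T$. The same holds for live arcs.
\item[(b)] An upward path contains at most $E$ arcs that are live at $T$.
\item[(c)] Let $e$ lie below $e'$, and let $t(e')\le T\le T'$. If $e$ is open at $T$ and $e'$ is open at $T'$, then $e$ is open at $T'$.
\item[(d)] A step $e$ is open at $T\ge t(e)$ if its lower end has rank less than $\lambda$, or if no step above $e$ has time at most $T$.
\item[(e)] Let $x$ have rank $a$. As $T$ varies, at most $(a+1)^2$ arcs occur as the lowest arc above $x$ that is open at $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $s\in(a,b]$ is an ancestor of $r_{T'}$, then $s\le r_T\le r_{T'}$, so $s$ is an ancestor of $r_T$.

(b) The arcs of time at most $T$ on an upward path share the value $r_T$. Their rank intervals are disjoint and omit $0$, so at most $\lambda+\alpha$ of them are open. The path has fewer than $2^{\Delta+1}$ faces.

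(c) Let $s$ witness that $e$ is open at $T$, and let $s'$ witness that $e'$ is open at $T'$. Then $s<s'\le r_T$. Hence $s$ is an ancestor of $s'$, and therefore of $r_{T'}$.

(d) In the first case, $a+1\le\lambda$ is an ancestor of every label that is at least $a+1$. In the second case, $r_T=b$.

(e) The arc is determined by the least ancestor $s$ of $r_T$ with $s>a$, since its rank interval contains $s$. The parent of $s$ is at most $a$. At most $\sum_{u\le a}(u+1)\le(a+1)^2$ labels have such a parent.
\end{proof}

\begin{definition}
A \emph{region at time $T$} is a component of the forest obtained from $F_T$ by deleting the arcs live at $T$. A \emph{cut} is an arc that, for some $T$, lies in $F_T$ and is live at $T$. Let $V$ consist of the events, the ends of cuts, and all their faces.
\end{definition}

By Proposition~\ref{prop:open}(a), each region at time $T$ lies in a region at time $T+1$. If an arc is not live, none of its faces is live. Hence \emph{each face of a region at time $T$ lies in a region at time $T$}.

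A cut is live at the time of the top event of its segment. By Proposition~\ref{prop:open}(b), each segment therefore has at most $E$ cuts. So there are $O(n\alpha)$ cuts, and $|V|=O(n\alpha)$. The top node of a region is an event or the lower end of a cut, and thus belongs to $V$.

\subsection{Representatives}

We now choose a representative in each region so that representatives change rarely. Call a node $y$ an \emph{anchor} if its rank is at least $\lambda$, its branch has an exit $e$, and the arc directly above $y$ is live at $t(e)$. Anchors belong to $V$, and each branch has at most $E$ of them.

Number the events of each branch $1,2,\dots$ from the bottom. The \emph{valuation} of an event is the exponent of $2$ in its number. Divide the nodes into four \emph{layers}:
\begin{center}
\begin{tabular}{c|l|l}
layer & nodes & preference within the layer\\\hline
3 & anchors & later time\\
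2 & other events of valuation at least $\lambda$ & earlier time\\
1 & remaining events & larger valuation\\
0 & remaining nodes & later time
\end{tabular}
\end{center}
Prefer higher layers to lower ones, and break ties once and for all. The \emph{representative} of a region is its most preferred node. It always lies in $V$.

For $x\in V$, consider the earliest region that contains $x$ and is not represented by $x$. If there is one, let $p(x)$ be its representative. The pointers $p$ define a rooted forest $\NN$ on $V$. Since the regions containing a given node are nested, $\NN$ has the following properties:
\begin{itemize}
\item layers do not decrease from a child to its parent;
\item every proper ancestor of $x$ represents a region containing $x$;
\item for each region $R$, the set $R\cap V$ is a subtree of $\NN$, meaning a connected subgraph.
\end{itemize}
The trees of $\NN$ correspond to the regions at time $m$. Let $d(x)$ be the number of proper ancestors of $x$ in $\NN$ that lie in the layer of $x$.

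\begin{proposition}\label{prop:depth}
In layers $0$, $1$ and $2$, the number $d(x)$ is at most $2^{\Delta+1}$, $\lambda$ and $E+1$, respectively. For an anchor $x$ of rank $a$, it is at most $E(a+1)^2$.
\end{proposition}

\begin{proof}
Letters (a)--(e) refer to Proposition~\ref{prop:open}.

\emph{Layer 3.} Let $R$ be a region at time $T$ that contains the anchor $x$ and has top node $z\neq x$. The arc above $x$ is not live at $T$. By (a), the exit of the branch of $x$ has time less than $T$. By (d), some arc above $x$ is open at $T$. Let $e$ be the lowest one.

The step $e$ lies in $F_T$, because its upper end is an event. So $z$ lies on the path from $x$ to the lower end of $e$, and the arc above $z$ is live at $T$. The branch of $z$ has an exit $e_z$ at or below $e$. By (a), the arc above $z$ is live at both $t(e_z)$ and $t(e)$. The first fact makes $z$ an anchor, so $z$ represents $R$. The second leaves at most $E$ choices of $z$ for each $e$. By (e), there are at most $(a+1)^2$ choices of $e$.

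For the other layers, note that a region without anchors lies in one branch. Indeed, if a region contains a step $e$, then (d) shows that the lower end of $e$ has rank at least $\lambda$ and that $e$ is open at $t(e)$. That lower end is an anchor.

\emph{Layer 2.} An anchor-free region containing $x$ is represented by its lowest node of layer 2. This node is determined by the bottom of the region. The bottom is either the bottom of the branch or the upper end of a live arc on the branch below $x$. By (a), that arc is live at the time of $x$. By (b), there are at most $E+1$ possibilities.

\emph{Layer 1.} In a region with no node of layer 2 or 3, the events have consecutive numbers. Their largest valuation is therefore attained only once. So valuations strictly increase along pointers within layer 1.

\emph{Layer 0.} Let $z$ be the top event of the segment containing $x$. Whenever $x\in F_T$, the time of $z$ is at most $T$. For such $T$, let $\Theta_T$ be the set of all $\theta$ for which $e|\theta$ is open at $T$ for some arc $e$ between $x$ and $z$. By (a), $\Theta_T$ can only shrink.

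A region that contains $x$ and lies in layer 0 is a path below $z$, represented by its top. Suppose this top is $y$ at time $T$ and $y'\ne y$ at time $T'>T$. The arc $e$ above $y$ has a face $e|\theta$ that is open at $T$. At $T'$, no arc between $x$ and $y'$ is live. In particular $e|\theta$ is not open at $T'$. By (c), neither is $e'|\theta$ for any arc $e'$ between $y'$ and $z$. Thus $\theta\in\Theta_T\setminus\Theta_{T'}$. This can happen fewer than $2^{\Delta+1}$ times.
\end{proof}

\begin{proposition}\label{prop:sum}
$\sum_{x\in V}(d(x)+2)^{\Delta+1}=O(n\alpha)$.
\end{proposition}

\begin{proof}
Layer 0 contributes $O(|V|)=O(n\alpha)$. Layer 1 contributes $O(n\lambda^{\Delta+1})$, which is $O(n\alpha)$ because $\lambda=O(\log 2\alpha)$. Layer 2 has $O(n2^{-\lambda})$ nodes and contributes $O(n2^{-\lambda}\alpha^{\Delta+1})=O(n)$. Layer 3 contributes at most
\[
\sum_{a\ge\lambda}En2^{-a}\bigl(E(a+1)^2+2\bigr)^{\Delta+1}
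=O\bigl(n\alpha^{\Delta+2}2^{-\lambda/2}\bigr)=O(n).\qedhere
\]
\end{proof}

\section{Algorithm}\label{sec:algo}

The algorithm builds a complex of shortcuts on $V$, working from dimension $\Delta$ down to dimension $0$. In each dimension it takes the faces of the shortcuts already built, and fills them in until every region is contractible.

\subsection{Filling}

The next proposition describes the filling. Its bound has a constant factor in front of $|X|$, and the depths $d(x)$ enter only additively. The proof uses a matching of the kind familiar from discrete Morse theory~\cite{Fo98}.

\begin{proposition}\label{prop:fill}
Let $V'\subseteq V$ be a union of trees of $\NN$, and let $q\ge2$. Let $X$ be a family of nonempty subsets of $V'$, each having at most $q$ elements and lying in one tree of $\NN$. There is a simplicial complex $W\supseteq X$ with vertex set $V'$ such that:
\begin{enumerate}
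\item[(i)] every simplex of $W$ lies in one tree of $\NN$ and has at most $q+1$ elements;
\item[(ii)] for every subtree $R\subseteq V'$ of $\NN$, the complex $W[R]$ collapses onto the tree $R$;
\item[(iii)] $W$ has at most $2^{5q}|X|+\sum_{x\in V'}(d(x)+2)^q$ simplices.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, paths and ancestors refer to $\NN$. Let $x^+$ be the first ancestor of $x$ in a higher layer, if it exists. For a set $S$ in one tree, let $\hull S$ be the smallest subtree containing $S$. A node of $\hull S$ is \emph{inner} if it has degree at least two in $\hull S$. Adding an inner node to $S$, or removing one, does not change $\hull S$.

When $\hull S$ has at least three nodes, we choose an inner node, the \emph{pivot}, depending only on $\hull S$:
\begin{enumerate}
\item If some node has two or more children in $\hull S$, take the most preferred such node.
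\item Otherwise $\hull S$ is an upward path from a node $x$. Take $x^+$ if it is an inner node of this path.
\item In the remaining case take $p(x)$.
\end{enumerate}
Let $W$ be the smallest complex that contains $X$ and the nodes and edges of $\NN$ on $V'$, and that is closed under adding to a simplex its pivot.

(i) Consider the sets within one tree that either have at most $q$ elements, or have $q+1$ elements and contain their pivot. This family is closed under taking subsets and adding pivots, so it contains $W$.

(ii) We have $S\subseteq R$ exactly when $\hull S\subseteq R$. So the simplices of $W[R]$ that have a pivot split into pairs $(S,S\cup\{w\})$, where $w\notin S$ is the pivot. Delete these pairs in order of decreasing size of $\hull S$, and then of decreasing size of $S$.

When $S$ is reached, all its remaining cofaces span $\hull S$. A coface $S\cup\{v\}$ spanning $\hull S$ with $v\ne w$ has already been deleted, together with $S\cup\{v,w\}$. So $S\cup\{w\}$ is the only remaining proper coface, and the deletion is a collapse. At the end only the nodes and edges of $R$ remain.

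(iii) For $S\in X$, let $\hat S$ consist of the lowest common ancestors of the nonempty subsets of $S$, together with those of $x^+,x^{++},x^{+++}$ that exist, for $x\in S$. Then $|\hat S|\le5q$. Each element of $\hat S$ lies at or above an element of $S$, and there are only four layers. It follows that $\hat S$ is closed under lowest common ancestors and under $x\mapsto x^+$.

Call a set \emph{short} if it contains a node $x$ and lies on the path from $x$ to $x^+$, or to the root when $x^+$ does not exist. Nodes and edges of $\NN$ are short. Short sets remain short under taking nonempty subsets and adding pivots. For a subset of $\hat S$, rules 1 and 2 give a pivot in $\hat S$, while rule 3 applies only to short sets.

Hence every simplex of $W$ is short or lies in some $\hat S$. There are at most $(d(x)+2)^q$ short sets with lowest node $x$ and at most $q+1$ elements.
\end{proof}

\subsection{Assembling the filtration}

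Let $V_k$ be the set of nodes of dimension $k$ in $V$. We build complexes $W_k$ on $V_k$ with the following invariant: each simplex of $W_k$ has at most $\Delta-k+2$ elements, and it is a regular arc or lies in a region at time $m$.

For $k=\Delta$, join each node of $V_\Delta$ by an edge to the next node of $V$ above it in $F$. Such an edge either is a cut or spans a path without cuts, so the invariant holds. For each region $R$ of dimension $\Delta$, the complex $W_\Delta[R]$ is a tree.

For $k<\Delta$, collect the following subsets of $V_k$:
\begin{itemize}
\item the cuts;
\item the regular arcs that are faces of vanishing arcs;
\item the faces $S|\theta$ with $S\in W_{k+1}$ and $|\theta|=k+1$.
\end{itemize}
Each of them is an arc or lies in a region at time $m$. Apply Proposition~\ref{prop:fill}, with $V'=V_k$ and $q=\Delta-k+1$, to those lying in a region at time $m$. Then add the remaining arcs. The result is $W_k$.

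Put $W=\bigcup_kW_k$. By Propositions~\ref{prop:sum} and~\ref{prop:fill}, $|W_k|=O(|W_{k+1}|+n\alpha)$. Hence $|W|=O(n\alpha)$.

\begin{definition}
Let $W^T$ be the subcomplex of $W$ formed by the simplices that lie in a region at time $T$ or are arcs of $F_T$. Let $P_T$ consist of the simplices of $W^T$ and the vanishing arcs of time at most $T$. Order $P_T$ by
\[
S'\le S\quad\Longleftrightarrow\quad S'\subseteq S|\theta\ \text{ for some }\theta .
\]
The output complex $L_T$ is the order complex of $P_T$.
\end{definition}

The families $P_T$ increase with $T$. Each is closed under nonempty subsets and under faces, because faces of regions lie in regions. Each $S\in P_T$ \emph{belongs} to a component of $F_T$; for a vanishing arc we take the component of its lower end.

If this component has dimension $k$, then $1\le k+|S|\le\Delta+2$. The number $k+|S|$ strictly decreases when we pass to a different element $S'\le S$. So $P_T$ is a poset and $\dim L_T\le\Delta+1$. Each element has at most $2^{2\Delta+3}$ elements below it, so $L_m$ has $O(|P_m|)=O(n\alpha)$ simplices. The running time is analyzed in Appendix~\ref{app:time}.

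\section{Justification}\label{sec:just}

We now show that $(L_T)$ is a strict model. First we consider one component of $F_T$.

\begin{claim}\label{claim:comp}
For each component $C$ of $F_T$, the complex $W^T[C]$ collapses onto any prescribed vertex.
\end{claim}

\begin{proof}
This complex consists of the disjoint complexes $W[R]$, for the regions $R\subseteq C$, and the live arcs of $C$. All these arcs are cuts, so they are in $W$. Each $W[R]$ collapses onto a tree containing all its vertices. The live arcs join these trees into a single tree.
\end{proof}

For $S\in P_T$, the simplex $f_{t,T}(\sigma)$ is the same for all nodes $(\sigma,t)\in S$. Call it $\pi_T(S)$. This defines an order-preserving map from $P_T$ to the face poset of $K_T$, and $\pi_{T+1}(S)=f_T(\pi_T(S))$.

\begin{proposition}\label{prop:equiv}
The map $\pi_T$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
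Fix $\tau\in K_T$ and let $Q=\pi_T^{-1}(\tau)$. Given $S$ with $\pi_T(S)\supseteq\tau$, replace each node $(\sigma,t)$ of $S$ by $(\sigma\cap f_{t,T}^{-1}(\tau),t)$. The result is a face of $S$ that lies in $Q$. This operation is order-preserving and fixes $Q$. By (Q1) and (Q2), it suffices to prove that $Q$ is contractible.

The elements of $Q$ belong to $C(\tau)$ or to finished trees that map onto $\tau$. Those trees have dimension greater than $\dim\tau$. The elements belonging to $C(\tau)$ form the face poset of $W^T[C(\tau)]$, which is contractible by Claim~\ref{claim:comp}. We remove the finished trees from $Q$ in order of decreasing dimension, preserving the homotopy type.

Let $\T$ be the next tree, let $x$ be its root, and let $\{x,x'\}$ be its vanishing arc. Collapse $W^T[\T]$ onto $x$, and follow this by the pair $(\{x\},\{x,x'\})$. This lists the elements belonging to $\T$ as pairs $(S,S^*)$ with $S^*=S\cup\{w\}$. We delete the pairs from $Q$ in this order.

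No tree of larger dimension remains, so $S^*$ is the only remaining element above $S$. By (Q3), we may delete $S$. To delete $S^*$, we must show that the poset $Z$ of remaining elements strictly below it is contractible. The elements of $Z$ are:
\begin{itemize}
\item the nonempty subsets of $S^*$ other than $S$ and $S^*$;
\item the nonempty subsets of $S^*|\theta$, where $\theta$ is a proper face of the root simplex of $\T$ that maps onto $\tau$.
\end{itemize}
All sets of the second kind are still present, since they belong to components of smaller dimension.

For $S'\in Z$ with $S'\subseteq S^*|\theta$, put $w(S')=w|\theta$. This is well defined. If $S'$ contains a face of a node of $\T$, then $S'$ determines $\theta$. Otherwise $w=x'$ and $S'=\{w|\theta\}$. The maps
\[
\varphi(S')=S'\cup\{w(S')\},\qquad \psi(S')=\{w(S')\}
\]
send $Z$ to itself, by the description above. They preserve order, because passing to a face of $S'$ replaces $w(S')$ by the corresponding face. Finally,
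\[
S'\le\varphi(S')\ge\psi(S')\le\{w\}\in Z .
\]
By (Q1), $Z$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Order the vertices of $K_m$ arbitrarily. Going backward, order the vertices of each $K_t$ so that $f_t$ is weakly increasing. Let $g_T(S)$ be the largest vertex of $\pi_T(S)$. Then $g_T:L_T\to K_T$ is simplicial, and $g_{T+1}|_{L_T}=f_T\circ g_T$.

The map $g_T$ is $\pi_T$ followed by the last-vertex map from the barycentric subdivision of $K_T$ to $K_T$. The latter is a simplicial approximation of the identity. So $g_T$ is a homotopy equivalence by Proposition~\ref{prop:equiv}. The size and dimension were bounded in Section~\ref{sec:algo}, and the time is bounded in Appendix~\ref{app:time}.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

\subsection{Counting incidences with local coefficients}

Suppose that $K_1,\dots,K_m$ are connected. A homomorphism $\pi_1(K_m)\to\{\pm1\}$ defines a local coefficient system with fiber $\mathbb{Q}$, which we pull back to every $K_t$; see~\cite[Section 3.H]{Ha02}. The chain groups are the usual ones, and only the signs in the boundary matrices change. In this section $H_1$ denotes homology with such coefficients. For times $a\le b\le c$, let $\mu(a,b,c)$ be the rank of the natural map
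\[
\ker\bigl(H_1(K_b)\to H_1(K_c)\bigr)\longrightarrow H_1(K_b)\big/\operatorname{im}\bigl(H_1(K_a)\to H_1(K_b)\bigr).
\]
It counts the classes that are born in $(a,b]$ and die in $(b,c]$.

Given a model, transfer the coefficient system to $L_m$ by $g_m$. The $g_t$ then induce isomorphisms on $H_1$. These commute with the structure maps up to nonzero scalars, since every automorphism of a rank-one system on a connected space is a scalar. So the model has the same numbers $\mu(a,b,c)$. The same is true of any connected filtration with an isomorphic sequence of fundamental groups, because $H_1$ of a connected complex is naturally the first homology of its fundamental group.

\begin{proposition}\label{prop:transfer}
For a filtration $(L_t)$ with any such coefficients, $\mu(a,b,c)$ is at most the number of incident pairs formed by an edge of $L_b\setminus L_a$ and a triangle of $L_c\setminus L_b$.
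\end{proposition}

\begin{proof}
Every class in the kernel is represented by a cycle of $L_b$ of the form $\partial\beta$, where $\beta$ is a combination of triangles of $L_c\setminus L_b$. If $\partial\beta$ vanishes on the edges of $L_b\setminus L_a$, it is a cycle of $L_a$. So $\mu(a,b,c)$ is at most the rank of the block of the boundary matrix given by these edges and triangles. That rank is at most the number of nonzero entries of the block.
\end{proof}

The incidences do not depend on the coefficients. We may therefore choose new coefficients for each triple $(a,b,c)$ and add the bounds.

\subsection{The tower}

Fix $h\ge1$. Let $\Lambda$ be the following ordered tree of depth $h$, with vertices labeled $0,1,\dots,M$ in preorder. Write $u^-$ for the parent of $u$. The root has one child, and a vertex $u$ of depth between $1$ and $h-1$ has $4^{u-u^-}$ children. Appendix~\ref{app:ack} shows that
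\begin{equation}\label{eq:ack}
4^{M+2}\le A_{2h+2}(1).
\end{equation}

Let $N$ be a positive multiple of $4^M$, and put $N_u=N/4^u$. We assign to each $u\ge1$ an interval $I_u$ of $N_{u^-}$ consecutive integers. Set $I_1=\{0,\dots,N-1\}$. If $u\ge 1$ has children, divide $I_u$ among them into intervals of length $N_u$. At each of the depths $1,\dots,h$ these intervals partition $I_1$. For $i\in I_1$, let $\ell$ be the leaf with $i\in I_\ell$, and let $i^*\in\{0,\dots,N_\ell-1\}$ be the residue of $i$ modulo $N_\ell$.

The graph $K_1$ has a central vertex, joined by disjoint paths of length two to vertices $v_0,\dots,v_{N-1}$. For each $i$, attach a cycle $X_i$ of length three at $v_i$, and a cycle $Y_i$ of length three at $v_{i^*}$. Each cycle has two new vertices. So $K_1$ has $14N+1$ simplices.

Put $t_0=1$. For $u=1,\dots,M$ in turn, apply the following maps.
\begin{enumerate}
\item Identify $v_i$ with $v_j$ whenever $i\equiv j\pmod{N_u}$. Call the resulting time $t_u$.
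\item If $u$ is a leaf, identify $X_i$ with $Y_i$ for each $i\in I_u$. The two cycles already share their point of attachment.
\end{enumerate}
These maps are simplicial and surjective, so the tower has size $14N+1$. Let $c_u$ be the time at which all operations for $u$ and its descendants have been completed.

\begin{proposition}\label{prop:epoch}
For each $u\ge1$ there are coefficients for which $\mu(t_{u^-},t_u,c_u)\ge|I_u|/2$.
\end{proposition}

\begin{proof}
Write $(a,b,c)=(t_{u^-},t_u,c_u)$. In the final graph, put the sign $-1$ on one edge of the cycle $X_i=Y_i$ for each $i\in I_u$, and $+1$ on all other edges. This defines the coefficient system.

For $i\in I_u$, the boundary matrix of $X_i$ has determinant $\pm2$. So $X_i$ carries a unique chain $\xi_i$ with boundary $v_i$. Likewise $Y_i$ carries a unique chain $\eta_i$ with boundary $v_{i^*}$. By uniqueness, these chains have the same image at time $c$. For $y\in\mathbb{Q}^{I_u}$, put
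\[
\gamma(y)=\sum_{i\in I_u}y_i(\xi_i-\eta_i),\qquad\text{so that}\qquad
\partial\gamma(y)=\sum_{i\in I_u}y_i(v_i-v_{i^*}).
\]
At time $b$ there are only $N_u$ distinct vertices $v_i$. Hence $\gamma(y)$ is a cycle of $K_b$ for all $y$ in a subspace of dimension at least $|I_u|-N_u$. All these cycles map to zero in $K_c$.

Suppose that the class of such a cycle comes from $H_1(K_a)$. Since $K_b$ is a graph, $\gamma(y)$ is then the image of a cycle $\zeta$ of $K_a$. For $j\notin I_u$, the cycles $X_j$ and $Y_j$ are untwisted and are attached at a single vertex. The part of $\zeta$ on each of them is therefore itself a cycle. Remove these parts. The map $K_a\to K_b$ is injective on the other edges, so what remains is $\gamma(y)$. Thus $\gamma(y)$ is already a cycle of $K_a$.

At time $a$ the vertices $v_i$ are identified modulo $N_{u^-}=|I_u|$. So those with $i\in I_u$ are distinct. Also $i^*<N_u$ for every $i\in I_u$. The equation $\partial\gamma(y)=0$ now forces $y_i=0$ unless the residue of $i$ modulo $N_{u^-}$ is less than $N_u$. These $y$ form a space of dimension at most $N_u$. Hence
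\[
\mu(a,b,c)\ge|I_u|-2N_u\ge|I_u|/2,
\]
since $N_u\le N_{u^-}/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a filtration as in the theorem. By Propositions~\ref{prop:transfer} and~\ref{prop:epoch}, each $u\ge1$ accounts for at least $|I_u|/2$ incident pairs whose edge enters in $(t_{u^-},t_u]$ and whose triangle enters in $(t_u,c_u]$.

No pair is counted twice. If $u$ and $u'$ are unrelated in $\Lambda$, their intervals for the triangle are disjoint. If $u$ is a proper ancestor of $u'$, their intervals for the edge are disjoint. Summing over $u$ gives at least $hN/2$ incidences, and so at least $hN/6$ triangles.

The theorem is trivial if $\alpha(n)\le4$. Otherwise take $h=\lfloor(\alpha(n)-3)/2\rfloor$. Then $16\cdot4^M<n$ by~\eqref{eq:ack}. Let $N$ be the largest multiple of $4^M$ with $16N\le n$. We have $14N+1\le n$ and $N\ge n/32$. Therefore $hN/6\ge n(\alpha(n)-4)/384$.
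\end{proof}

The bound persists if we factor the maps into elementary ones, since a model of the refined tower restricts to a model of this one.

\section{Conclusions}

For every fixed $\Delta\ge1$, the worst-case cost of simulating a tower of size $n$ and dimension at most $\Delta$ by a filtration is $\Theta(n\,\alpha(n))$ simplices. In particular, any fixed skeleton of the approximating towers in~\cite{CKR17,DFW14} can be passed to an algorithm for filtrations with an inverse Ackermann increase in size.

The lower bound concerns filtrations that preserve the homotopy types, or at least the fundamental groups. It does not apply to a filtration that only reproduces the barcode over one field. Such a filtration can be built from the barcode once that is known~\cite{KS19}.

Two questions remain. First, the constant in our size bound is $2^{O(\Delta^2)}$, so the bound of~\cite{KS19} is still the better one when $\Delta$ grows quickly with $n$. We do not know whether a polynomial in $\Delta$ suffices. Second, our algorithm reads the whole tower before producing its output, while that of~\cite{KS19} is streaming. We do not know whether the optimal size can be reached with memory proportional to the largest complex of the tower.

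\appendix

\section{Running time of the algorithm in Section~\ref{sec:algo}}\label{app:time}

A tower of elementary maps has $m\le2n$. We never store the whole forest $F$.

\emph{Events.} Run through the tower, keeping the current simplices in a balanced search tree. Store the star of each vertex and the latest event of each simplex. When two vertices are identified, rename the one that represents fewer inserted vertices. Each stored simplex is renamed $O(\log n)$ times. This yields all events, segments, vanishing arcs and ranks in $O(n\log^2n)$ time.

\emph{Faces.} Store a node that is not an event as a segment and a time. To find its face, take the face of the lower event of the segment and ascend to the required time. With jump pointers on the forest of events, this takes $O(\log n)$ time.

\emph{Cuts.} Only the labels of $\Gamma$ up to $\log_2n$ matter, so the openness test can be tabulated. At most $\log_2n$ steps lie above any node. Scanning them gives, for each step, the time at which it ceases to be open. For each segment, we then scan the steps on its faces. This gives its cuts and the times at which they cease to be live. We obtain $V$, the anchors and the layers in $O(n\alpha\log n)$ time.

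\emph{Representatives.} Sweep through time with a union--find structure on $V$, adding segments as they enter $F_T$ and merging regions as cuts cease to be live. This gives $\NN$ in $O(n\alpha\log n)$ time. Mark each edge $\{x,p(x)\}$ with the first time at which its ends share a region.

\emph{Filling.} A pivot is found with $O(1)$ ancestor queries in $\NN$. So each $W_k$ can be generated by a search with a dictionary, in $O(\log n)$ time per simplex. Nodes and arcs in $W$ enter $W^T$ when they enter $F_T$. Any other simplex $S$ enters at the largest mark on an edge of $\hull S$, which jump pointers give in $O(\log n)$ time. Each element of $P_m$ is the top of $O(1)$ chains, and a chain enters with its top element. Listing and sorting the chains takes $O(n\alpha\log n)$ time.

The total is $O(n\log^2n)$.

\section{The size of the tree $\Lambda$}\label{app:ack}

We prove~\eqref{eq:ack}. For $u\ge1$, the value $A_j(u)$ is strictly increasing in both $j$ and $u$. Also $A_2(u)=2^{u+1}(u+1)-1$, which gives $A_3(u)\ge A_2(A_2(u))\ge4^u$.

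We claim that the first label after a subtree of height $j$ with root $u\ge1$ is at most $A_{2j+2}(u)$. This is clear for $j=0$. The vertex $u$ has at most $4^u$ children. By induction, the label for height $j+1$ is therefore at most
\[
A_{2j+2}^{(4^u)}(u+1)\le A_{2j+3}(4^u)\le A_{2j+3}\bigl(A_{2j+3}(u)\bigr)\le A_{2j+4}(u).
\]
Taking $u=1$ and $j=h-1$ gives $M+1\le A_{2h}(1)$, and so $M+2\le A_{2h+1}(1)$. Hence
\[
4^{M+2}\le A_{2h+1}\bigl(A_{2h+1}(1)\bigr)=A_{2h+2}(1).
\]

\end{document}
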